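\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\lt}{\tilde\lambda}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\curl}{curl}

\title{The Boostless Bootstrap at All Multiplicities:\\ When gravity enforces Lorentz invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Pajer, Stefanyszyn and Supe\l{} found that a massless spin-2 particle forces three-particle amplitudes to be Lorentz invariant, provided that four-particle amplitudes obey a restricted ansatz. They conjectured that the same holds for any number of particles. We prove this conjecture at tree level and remove the ansatz. We allow finitely many massless, luminal particles of any helicity and arbitrary rotation-invariant rational amplitudes, including ones with poles at vanishing external energy. No Lagrangian or gauge symmetry is assumed. We first show that an energy pole of order $m$ requires at least $2m+1$ helicities of alternating parity. We then show that, in the absence of energy poles, a single three-particle amplitude that is singular when a spin-2 particle becomes soft makes every amplitude connected to it Lorentz invariant. For gravity coupled to scalars and spin-$1/2$ fermions, Lorentz invariance therefore follows from locality and unitarity with no condition on energy poles. Explicit theories show that the hypotheses are needed. In particular, the statement fails as soon as one photon is added to the spectrum.
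\end{abstract}

\section{Introduction and summary}

Most symmetries of a physical theory are put in by hand, but a few are forced on it by its particle content. A massless spin-1 particle with a long-range coupling requires a conserved charge, and a massless spin-2 particle requires the equivalence principle \cite{Weinberg}. The classic derivations of these facts start from Lorentz invariance. There is evidence that for spin 2 the logic can be reversed, so that boosts are themselves a consequence of the graviton.

The boostless bootstrap of Pajer, Stefanyszyn and Supe\l{} \cite{PSS} gives this idea an on-shell form. Free particles are taken to be massless and luminal, while interactions need only respect translations and rotations. Three-particle amplitudes then contain arbitrary functions of the energies, which are constrained by the four-particle test of \cite{BC}. In the gravitational theories studied in \cite{PSS}, and rederived with BCFW shifts in \cite{SS}, all these functions turned out to be constant. That result concerns cubic couplings only, and it relies on an ansatz for the four-particle amplitude. This leaves the following question:
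\begin{center}
\textit{When does a graviton force the entire tree-level S-matrix to be Lorentz invariant?}
\end{center}

\subsection{Motivations}

\paragraph{Higher multiplicities} The four-particle test says nothing about a contact interaction such as $\dot\phi^4$. It was conjectured in \cite{PSS} that gravity forbids boost breaking at every multiplicity. Related field-theoretic arguments constrain the dispersion relations \cite{HS}, the exchange of a single graviton \cite{HLS} and the leading graviton action \cite{KMT}. The question of higher-order interactions is explicitly left open in \cite{HS}.

\paragraph{General amplitudes} The ansatz of \cite{PSS,SS} requires all helicity weight to be carried by Lorentz-invariant spinor brackets. It describes covariant fields decorated with time derivatives. It omits operators built from an electric field, and it omits fields that transform only under rotations, such as those of \cite{Zoology}. The amplitudes of the latter have poles at vanishing energy. One would like to know whether Lorentz invariance comes from the graviton or from the ansatz.

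\paragraph{Soft theorems} Cachazo and Strominger observed that the subleading soft graviton factor is gauge invariant because angular momentum is conserved \cite{CS}. Elvang, Jones and Naculich derived the soft theorems and their consistency conditions from factorization in Lorentz-invariant theories \cite{EJN}. Herderschee and Maldacena ran the argument backwards, and argued from the supergravity three-particle amplitude that scattering in matrix theory is Lorentz invariant \cite{HM}. These works are the closest to Section \ref{sec:soft}, and the idea of reading off boosts from the subleading soft limit is taken from them. In all of them the cubic couplings are Lorentz invariant from the start, and the soft graviton has no energy pole. Here both properties have to be derived.

\subsection{Summary of the main results}

We work under the following assumptions, which are made precise in Section \ref{sec:methods}.
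\begin{itemize}
\item Spacetime is four-dimensional Minkowski space. There are finitely many massless, luminal particles, of arbitrary helicities.
\item Tree amplitudes are rational, Hermitian, and invariant under translations and rotations.
\item They have simple poles with factorized residues when an exchanged particle goes on shell. They may also have \emph{energy poles}, of any order, when an external energy vanishes. They have no other poles.
\end{itemize}
We call the S-matrix \emph{connected} if it does not split into sectors that never interact. We say that a helicity-2 particle \emph{gravitates} if at least one of its three-particle amplitudes diverges in its holomorphic soft limit. The Einstein vertex has this property.

\begin{theorem}\label{thm:main}
Let a connected S-matrix contain a gravitating helicity-2 particle. Suppose that there is no energy pole on any leg of odd integer helicity, nor on any fermionic leg with $|h|\geq 3/2$. Then all amplitudes, at every multiplicity, are Lorentz invariant.
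\end{theorem}

The theorem and its proof have the following consequences.
\begin{itemize}
\item The conjecture of \cite{PSS} is true. The Lagrangians considered there produce no energy poles, and the Einstein vertex gravitates. The conclusion holds for all spins and any number of species, with no ansatz for the helicity dependence.
\item Energy poles obey a sharp sign rule (Theorem \ref{thm:sign}). They cannot occur at all for a graviton coupled to scalars and spin-$1/2$ fermions, or for the spectrum of pure $\mathcal N=1$ supergravity. For these spectra the conclusion is unconditional.
\item Among spectra made of bosons with $|h|\leq2$ and spin-$1/2$ fermions, a gravitating particle enforces Lorentz invariance if and only if there is no helicity-1 particle (Corollary \ref{cor:iff}).
\item Outside the ansatz of \cite{PSS}, a nonzero $(+2,+2,-2)$ amplitude need not be the Einstein one. Even the Einstein amplitude does not enforce Lorentz invariance if energy poles are present (Section \ref{sec:examples}).
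\end{itemize}

\paragraph{Notation and conventions} A null momentum is a $2\times2$ matrix $p=\lambda\lt^T$. We use the angle, square and round brackets
\begin{equation}
\la ij\ra=\det(\lambda_i,\lambda_j),\qquad [ij]=\det(\lt_i,\lt_j),\qquad (ij)=\lambda_i^T\lt_j ,
\end{equation}
so that $2p_i\cdot p_j=\la ij\ra[ij]$ and $2E_i=(ii)$. The spatial momentum $\mathbf p$ is the traceless part of $p$. The complex Lorentz group $SL_2\times SL_2$ acts separately on $\lambda$ and $\lt$. Rotations form the subgroup $(\lambda,\lt)\mapsto(U\lambda,U^{-T}\lt)$. For a configuration $z$ of spinors, $z^*$ is obtained by $(\lambda,\lt)\mapsto(\bar\lt,\bar\lambda)$ on every leg. A leg fixed by this map is called real.

\section{On-shell methods: assumptions and tools}\label{sec:methods}

\subsection{Symmetries, locality and unitarity}

The species and helicity labels span a finite-dimensional Hilbert space $V=\bigoplus_hV_h$. States of integer $h$ are bosons and states of half-integer $h$ are fermions. We keep incoming legs ($\eta_i=+1$) and outgoing legs ($\eta_i=-1$) distinct. An $n$-particle amplitude is then a linear map $\A(z):V^{\otimes n_{\rm in}}\to V^{\otimes n_{\rm out}}$, defined on the variety $\sum_i\eta_ip_i=0$. Its \emph{channel invariants} are $P_J^2=(\sum_{i\in J}\eta_ip_i)^2$ with $2\leq|J|\leq n-2$.

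For $n\geq4$ this variety is irreducible, and it is smooth wherever some channel invariant is nonzero. If $n_{\rm in},n_{\rm out}\geq2$, a rational function on it is determined by its values at real momenta. For $n=3$ there are two branches, on which either all $\lambda_i$ or all $\lt_i$ are parallel.

Throughout the paper, an S-matrix is a collection of amplitudes with the following properties.
\begin{enumerate}
\item[(A1)] \emph{Symmetry.} Amplitudes are rotation invariant and have Bose, Fermi and crossing symmetry. Under $(\lambda_i,\lt_i)\mapsto(t^{-1}\lambda_i,t\lt_i)$ they scale as $t^{2\eta_ih_i}$.
\item[(A2)] \emph{Locality.} For $n\geq4$ they are rational, with poles only where a channel invariant or an external energy vanishes. For $n=3$, on each branch, they equal the bracket monomial fixed by the helicities times a function $F$ of the energies. This function is a polynomial divided by a power of $E_1E_2E_3$.
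\item[(A3)] \emph{Factorization.} When an exchanged particle $I$ of momentum $P$ goes on shell, the pole is simple and
\begin{equation}
\lim_{P^2\to0}P^2\A(\alpha\beta'\to\beta\alpha')=\sum_b\A(\beta'I_b\to\alpha')\,\A(\alpha\to\beta I_b).
\end{equation}
The sum runs over an orthonormal helicity basis of $V$. An overall sign from reordering external fermions is understood.
\item[(A4)] \emph{Hermiticity.} $\A(\beta\to\alpha)(z^*)=\A(\alpha\to\beta)(z)^\dagger$.
\end{enumerate}
Leg $i$ has an \emph{energy pole} if $E_i=0$ is a pole of $\A$, or of $F$ when $n=3$. These are the singularities permitted by the factorization theorem of \cite{PSS} before the ansatz is imposed. The S-matrix is \emph{connected} unless $V$ is the orthogonal sum of two nonzero, helicity-graded subspaces such that every amplitude with legs in both vanishes. Any S-matrix decomposes into connected sectors.

We will use the following remark when choosing generic points. The Lorentz group preserves the channel invariants and acts transitively on pairs of nonzero spinors $(\lambda,\lt)$. So fixing the spinors of one leg, or setting its energy to zero, never forces an additional channel invariant to vanish.

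\subsection{Three-particle amplitudes and the soft weight}

Fix a unit vector $g\in V_2$ and call the corresponding incoming leg $0$. Consider the process $0\,a\to b$ on the branch
\begin{equation}
\lambda_0=x\lambda_a,\qquad\lambda_b=\lambda_a,\qquad\lt_b=\lt_a+x\lt_0,\qquad 2E_0=x\,(a0).
\end{equation}
Viewed as an operator from the label of $a$ to the label of $b$, the general amplitude of \cite{PSS} reads
\begin{equation}\label{cubic}
\A(0\,a\to b)=\sum_d x^{d-2}[0a]^{2+d}F^d(E_0,E_a),\qquad F^d:V_h\to V_{h-d}.
\end{equation}
The helicity transfer $d$ takes finitely many integer values. We expand
\begin{equation}
F^d(E_0,E)=\sum_k(2E_0)^kF^{d,k}(E),\qquad w=\min\{d+k:\ F^{d,k}\neq0\},
\end{equation}
and call $w$ the \emph{soft weight} of $g$. The amplitude behaves as $x^{w-2}$ when $x\to0$, so $g$ gravitates precisely when $w\leq1$. Minimal coupling is $F^0=\kappa\,\mathbf 1$, which has weight zero. If there are no energy poles, the $F^d$ are polynomials.

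\subsection{Gluing an amplitude to its conjugate}

Let $L_b(z)=\A(\alpha\to\beta I_b)(z)$, where the labels $\alpha,\beta$ are fixed. Let $R_b(z')=\A(\beta I_b\to\alpha)(z')$, so that $R_b(z^*)=\overline{L_b(z)}$ by (A4). If $z$ and $z'$ assign the same spinors to $I$, then
\begin{equation}\label{rho}
\rho(z,z')=\sum_bR_b(z')L_b(z)
\end{equation}
is a residue of the \emph{doubled amplitude} $\A(\alpha\beta\to\beta\alpha)$. Products of a coupling with its conjugate are a standard source of positivity \cite{EJN,MR}. We need a version in which $p_I$ may be complex.

\begin{lemma}\label{lem:glue}
If $E_I$ is real and nonzero at $z$, there is a $z'$ with $\rho(z,z')=\sum_b|L_b(z)|^2$. If leg $I$ is real, one can take $z'=z^*$.
\end{lemma}

\begin{proof}
Complex rotations act transitively on the pairs with $\lambda^T\lt=2E\neq0$. Leg $I$ has the same energy at $z$ and at $z^*$. Hence some rotation maps $z^*$ to a configuration $z'$ whose $I$ spinors agree with those of $z$. Rotation invariance gives $R_b(z')=\overline{L_b(z)}$.
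\end{proof}

\section{Poles at vanishing energy}\label{sec:poles}

Property (A2) allows a pole at zero energy for an external particle but not for an exchanged one. Every external leg is also exchanged in some larger amplitude, where its energy pole must cancel in the sum over states. This is an on-shell relative of the cancellation of instantaneous forces required in \cite{HS,HLS}. Unitarity controls the signs in this sum.

\begin{theorem}[Sign rule]\label{thm:sign}
Fix all labels of an amplitude except that of one leg $I$. Suppose that the highest order of the pole at $E_I=0$, over all labels of $I$, is $m\geq1$. Let $H$ be the set of helicities for which this order is attained. Then $(-1)^{\lfloor h\rfloor}$ changes sign at least $2m$ times as $h$ runs through $H$ in increasing order.
\end{theorem}

\begin{proof}
By (A4) we may take $I$ to be outgoing, and we use the notation of \eqref{rho}.

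\emph{Choice of kinematics.} Choose a generic point $z(0)$ of the pole. There the spinors of $I$ are nonzero and no other singularity is present. Pairs of nonzero spinors with $\lambda^T\lt=0$ form a single orbit of rotations and little-group scalings. We may therefore assume that the spinors of $I$ are given by
\begin{equation}\label{slice}
\lambda=\left(1+\tfrac E2,\ 1-\tfrac E2\right)^T,\qquad\lt=\sigma_3\lambda
\end{equation}
at $E=0$. Acting on $z(0)$ with a holomorphic family of Lorentz transformations, we obtain a curve $z(E)$ along which \eqref{slice} holds. Since $\lambda^T\lt=2E$, the parameter $E$ is the energy of $I$. Write
\begin{equation}
L_b(z(E))=a_bE^{-m}+O(E^{1-m}),\qquad X_h=\sum_{b:\,h_b=h}|a_b|^2 .
\end{equation}
The $X_h$ are non-negative, not all zero, and vanish outside $H$.

Take $E$ real. At $z(E)^*$ the spinors of $I$ are $(\sigma_3\lambda,\sigma_3\lt)$. The rotation $U=i\sigma_3$ maps them to $(i\lambda,-i\lt)$. The further rotation $U=\exp[\tau(\lambda\lt^T-E)]$ maps them to $(t\lambda,t^{-1}\lt)$, where $t=ie^{\tau E}$. Apply both rotations to the whole of $z(E)^*$, and then rescale leg $I$ by $t$. This gives a configuration $z'(E,\tau)$ whose $I$ spinors are exactly \eqref{slice}. By (A1) and (A4),
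\begin{equation}\label{signed}
\rho\big(z(E),z'(E,\tau)\big)=\sum_b e^{i\pi h_b}\,e^{2h_b\tau E}\,\big|L_b(z(E))\big|^2 .
\end{equation}

\emph{Regularity.} The space of pairs $(z,z')$ with common $I$ spinors is smooth near $(z(0),z'(0,0))$. In this neighbourhood $\rho$ can only have a pole on the hypersurface $E_I=0$. The external energies of the doubled amplitude are nonzero there. At a generic point of the hypersurface no channel invariant other than $p_I^2$ vanishes, by the remark in Section 2.1. By (A2) and (A3), the residue $\rho$ is regular at such a point. Hence $\rho$ has no pole on the hypersurface and is holomorphic in the whole neighbourhood. It follows that \eqref{signed} extends analytically to $E=\tau=0$.

\emph{Sum rules.} Differentiate \eqref{signed} $j$ times in $\tau$ at $\tau=0$. The most singular term is proportional to $E^{j-2m}$, and it must vanish if $j<2m$. The helicities in $H$ are either all integers or all half-integers, so $e^{i\pi h}$ equals $(-1)^{\lfloor h\rfloor}$ up to a common factor. Thus
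\begin{equation}\label{moments}
\sum_h(-1)^{\lfloor h\rfloor}h^jX_h=0,\qquad j=0,1,\dots,2m-1 .
\end{equation}
If there were fewer than $2m$ sign changes, some polynomial $f$ of degree less than $2m$ would have the sign $(-1)^{\lfloor h\rfloor}$ at every $h\in H$. Then $\sum_h(-1)^{\lfloor h\rfloor}f(h)X_h>0$, which contradicts \eqref{moments}.
\end{proof}

In particular, a bosonic energy pole always appears at both even and odd helicity. A fermionic energy pole appears at three or more helicities, and so at some $|h|\geq3/2$. We obtain:

\begin{corollary}\label{cor:nopoles}
Under the hypothesis of Theorem \ref{thm:main}, no leg has an energy pole. Moreover, no leg has an energy pole if all bosons have even helicity and all fermions have the same $|h|$.
\end{corollary}

\section{$n$-particle amplitudes and the soft test}\label{sec:soft}

Theorem \ref{thm:main} follows from Corollary \ref{cor:nopoles} and the next result, whose proof occupies this section.

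\begin{theorem}\label{thm:boost}
Let a connected S-matrix have no energy poles, and let some $g\in V_2$ have soft weight $w\leq1$. Then $w=0$, $F^0=\kappa\,\mathbf 1$ with $\kappa\neq0$, and all amplitudes are Lorentz invariant.
\end{theorem}

We first turn factorization into a set of sum rules. The leading sum rule will give the equivalence principle, and the next one will give the boosts.

\subsection{Sum rules from factorization}

Take an amplitude $\A$ with $n\geq4$ legs, at a point $z$ where no channel invariant vanishes. For an operator $X$ on $V$, let $X\circ_i\A$ denote $\A X_i$ if leg $i$ is incoming and $X_i\A$ if it is outgoing.

Add $g$ as an incoming leg $0$. Fix $\lt_0$ with all $[0i]\neq0$, and treat $\lambda_0$ as a small variable. As in \cite{EJN}, we conserve momentum by a shift
\begin{equation}
\lt_j\mapsto\lt_j+\ell_j(\lambda_0)\lt_0,\qquad\sum_j\eta_j\ell_j(\lambda_0)\lambda_j=-\lambda_0 .
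\end{equation}
Such linear forms $\ell_j$ exist because the $\lambda_j$ span $\mathbb C^2$. The shift does not change $[0j]$ or $(j0)$.

At $\lambda_0=0$ the only channel invariants that vanish are $(p_i+\eta_ip_0)^2=\eta_i\la0i\ra[0i]$. Since there is no energy pole,
\begin{equation}\label{Nform}
\A_{n+1}=\frac{N(\lambda_0)}{\prod_i\la0i\ra},\qquad N\text{ holomorphic at }\lambda_0=0 .
\end{equation}
Let $G_i(x)$ be the value of $\la0i\ra\A_{n+1}$ on the line $\lambda_0=x\lambda_i$. By (A3) and \eqref{cubic},
\begin{equation}\label{G}
G_i(x)=\eta_i\sum_dx^{d-2}[0i]^{1+d}\,F^d\!\left(\tfrac12x(i0),\,E_i+O(x)\right)\circ_i\A\big(z^{(i)}(x)\big).
\end{equation}
Here $z^{(i)}(x)$ is obtained from $z$ by
\begin{equation}\label{recoil}
\lt_j\mapsto\lt_j+x\big(\ell_j(\lambda_i)+\eta_i\delta_{ij}\big)\lt_0 .
\end{equation}
No statistics signs arise, because $g$ is a boson and the exchanged particle takes the place of leg $i$.

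\begin{lemma}\label{lem:sum}
For every integer $u\leq1$ and every homogeneous polynomial $\pi(\lambda)$ of degree $1-u$,
\begin{equation}\label{sumrule}
\sum_i\pi(\lambda_i)\,G_i\big|_{x^{u-2}}=0 ,
\end{equation}
where $|_{x^{u-2}}$ denotes the Laurent coefficient at $x=0$.
\end{lemma}

\begin{proof}
From \eqref{Nform} we have $N(x\lambda_i)=x^{n-1}G_i(x)\prod_{j\neq i}\la ij\ra$. The left side of \eqref{sumrule} is therefore $\sum_if(\lambda_i)/\prod_{j\neq i}\la ij\ra$, where $f$ is $\pi$ times the Taylor component of $N$ of degree $n+u-3$. This $f$ is a homogeneous polynomial of degree $n-2$. The sum vanishes by the residue theorem for the one-form $f(\lambda)\la\lambda\,d\lambda\ra/\prod_j\la\lambda j\ra$ on $\mathbb{CP}^1$.
\end{proof}

\subsection{Leading order: the equivalence principle}

Set $u=w$ in \eqref{sumrule}. The $O(x)$ shifts in \eqref{G} do not contribute at this order, and we find
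\begin{equation}\label{charge}
\sum_i\eta_i\,q(p_i)\circ_i\A=0,\qquad q(p)=\pi(\lambda)\sum_{d+k=w}[0p]^{1+d}(p0)^kF^{d,k}(E).
\end{equation}
Here $p$ stands for a leg with spinors $(\lambda,\lt)$ and energy $E$. So $q$ is a one-body conserved charge. On real momenta, (A4) shows that $q^\dagger$ is conserved too, and hence so is $[q,q^\dagger]$.

The argument that follows is in the spirit of Coleman and Mandula \cite{CM}. We cannot use their theorem, since it assumes Lorentz invariance and nontrivial scattering. We begin with a substitute for the second assumption. Call $v\in V$ \emph{inert} at a real momentum $p$ if all $2\to2$ amplitudes with first incoming leg $(p,v)$ vanish at real momenta.

\begin{lemma}\label{lem:inert}
If $v$ is inert at $p$, then $F^{d,k}(E)v=F^{d,k}(E)^\dagger v=0$ whenever $d+k=w$.
\end{lemma}

\begin{proof}
The amplitudes also vanish when the other three legs are complex, and so do their residues. Apply Lemma \ref{lem:glue} to $L_b=\A(v\,g\to I_b)$ and to $L_b=\A(v\to g\,I_b)$, taking $E_0$ real and $E_I\neq0$. In both cases the doubled amplitude is a $2\to2$ amplitude with $(p,v)$ incoming. Hence $L_b=0$.

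In \eqref{cubic} we can vary $[0p]$ at fixed $x$ and $E_0$, which separates the values of $d$. The first choice of $L_b$ gives $F^d(E_0,E)v=0$. By (A4), the second gives $F^d(E_0,E-E_0)^\dagger v=0$. Since $F^d=(2E_0)^{w-d}\,[F^{d,w-d}+O(E_0)]$, the claim is the leading term of these equations.
\end{proof}

\begin{lemma}\label{lem:normal}
For real $p$ with $[0p]\neq0$, the matrix $q(p)$ is normal.
\end{lemma}

\begin{proof}
Let $c=[q,q^\dagger]$. It is Hermitian and real analytic in $\lambda$ on the connected set $[0p]\neq0$. A little-group phase conjugates it by a unitary matrix, so its eigenvalues depend only on $p$. On a dense open set, the eigenvalues and eigenprojectors are locally analytic.

Suppose that $c$ has a nonzero eigenvalue $\mu_1(p)$ on some open set. By Lemma \ref{lem:inert}, an inert vector is annihilated by $q$ and $q^\dagger$, and hence by $c$. So the eigenvectors of $\mu_1$ are not inert. Some $2\to2$ amplitude between eigenvectors of $c$, with first eigenvalue $\mu_1$, is then nonzero on an open set of real kinematics. Conservation of $c$ gives
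\begin{equation}\label{collision}
\mu_1(p_1)+\mu_2(p_2)=\mu_3(p_3)+\mu_4(p_4)
\end{equation}
on that set. By Lemma \ref{lem:collision}, $\mu_1(p)=\xi\cdot p+\mu_0$ with constant $\xi$ and $\mu_0$.

By analyticity, $\xi\cdot p+\mu_0$ is an eigenvalue of $c(p)$ for all $p$ with $[0p]\neq0$. Now send $p\to\epsilon p$ with $\epsilon\to0$. The spinor prefactor in \eqref{charge} has total degree $(1-w)+(1+w)=2$, and $F^{d,k}$ is a polynomial. Hence $q=O(\epsilon)$ and $c=O(\epsilon^2)$. This forces $\mu_0=0$ and $\xi=0$, a contradiction.
\end{proof}

At fixed real $p$, the brackets $[0p]$ and $(p0)$ are independent linear functions of $\lt_0$. In $[q,q^\dagger]=0$ we can therefore extract the coefficient of $|[0p]|^{2+2d}|(p0)|^{2k}$. It shows that each $F^{d,k}(E)$ with $d+k=w$ is normal for $E>0$. If $d\neq0$ this matrix shifts the helicity, so it is nilpotent and must vanish. Since $k\geq0$, we conclude that $w\in\{0,1\}$ and that the only coupling of weight $w$ is the normal, polynomial matrix
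\begin{equation}
C(E)=F^{0,w}(E)\not\equiv0 .
\end{equation}

\begin{lemma}\label{lem:universal}
$C=\kappa\,\mathbf 1$ with constant $\kappa\neq0$, and $w=0$.
\end{lemma}

\begin{proof}
The prefactor of $C$ in \eqref{charge} is $\pi(\lambda)[0p]$ with $\pi$ linear if $w=0$, and $[0p](p0)$ if $w=1$. As $\pi$ and $\lt_0$ vary, these span the components of $p$ and of $\mathbf p$, respectively. In either case
\begin{equation}\label{pC}
\sum_i\eta_i\,\mathbf p_i\,C(E_i)\circ_i\A=0 .
\end{equation}

\emph{$C$ is constant.} In a generic $2\to2$ process $\mathbf p_1,\mathbf p_2,\mathbf p_3$ are linearly independent, so \eqref{pC} gives $\A\,C(E_1)_1=\A\,C(E_2)_2$. Let $C(E_1)v=\gamma v$ with $E_1>0$, and suppose that $\gamma$ is not an eigenvalue of $C(0)$. Then $C(E_2)-\gamma$ is invertible for all but finitely many $E_2$, so $v$ is inert. Lemma \ref{lem:inert} gives $\gamma=0$. Thus the spectrum of $C(E)$ lies in a fixed finite set for all $E>0$. A normal matrix with bounded spectrum is bounded, and a bounded polynomial is constant.

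\emph{$C$ is universal.} Choose a helicity basis that diagonalizes $C$. For $n\geq4$, the only linear relation with constant coefficients among the $\mathbf p_i$ is momentum conservation. By \eqref{pC}, all legs of a nonzero amplitude then have the same eigenvalue. This is also true for $n=3$. Indeed, any two legs of a nonzero three-particle amplitude appear in the doubled amplitude obtained by gluing along the third, and this is nonzero by Lemma \ref{lem:glue}. Connectedness now gives $C=\kappa\,\mathbf 1$.

\emph{The weight is zero.} Bose symmetry of $\A(g\,g\to g)$ makes $f(E_0,E)=\la g|F^0(E_0,E)|g\ra$ a symmetric polynomial. If $w=1$, then $f=2\kappa E_0+O(E_0^2)$. This gives $f(0,E)\equiv0$ but $f(E_0,0)\not\equiv0$, which contradicts the symmetry.
\end{proof}

\subsection{Subleading order: Lorentz boosts}

We now know that the only coupling with $d+k\leq0$ is the constant $F^{0,0}=\kappa\,\mathbf 1$. Set $u=1$ and $\pi=1$ in \eqref{sumrule}. There are two contributions.

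The first comes from $F^{0,0}$ and the first-order variation of $\A$ under \eqref{recoil}. It equals
\begin{equation}
\kappa\sum_i\eta_i[0i]\sum_j\big(\ell_j(\lambda_i)+\eta_i\delta_{ij}\big)\,\lt_0\cdot\frac{\partial\A}{\partial\lt_j}=\kappa\,\D\A,\qquad\D=\sum_j[0j]\,\lt_0\cdot\frac{\partial}{\partial\lt_j}.
\end{equation}
The forms $\ell_j$ drop out because $\sum_i\eta_i[0i]\lambda_i=0$. The vector field $\D$ is a nilpotent generator of the $SL_2$ that acts on the $\lt_j$.

The second contribution comes from the couplings of weight one, about which we know nothing so far. Collecting them in
\begin{equation}
M(p)=\frac1\kappa\sum_{d+k=1}[0p]^{1+d}(p0)^kF^{d,k}(E),
\end{equation}
we obtain
\begin{equation}\label{ward}
\D\A+\sum_{i\,\rm in}\A\,M(p_i)_i-\sum_{j\,\rm out}M(p_j)_j\,\A=0 .
\end{equation}
We do not need to show separately that $M$ is harmless, because unitarity does this for us.

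By crossing we may take $n_{\rm in},n_{\rm out}\geq2$, and we restrict to real momenta. Write \eqref{ward} for the reversed process, take its adjoint using (A4), and add the result to \eqref{ward}. This gives
\begin{equation}\label{realward}
(\D+\bar\D)\A+\sum_{i\,\rm in}\A\,(M-M^\dagger)_i-\sum_{j\,\rm out}(M-M^\dagger)_j\,\A=0 .
\end{equation}
The real vector field $\D+\bar\D$ generates the null rotation
\begin{equation}
\Lambda_\tau:\qquad\lt_j\mapsto\lt_j+\tau[0j]\lt_0,\qquad\lambda_j\mapsto\lambda_j+\tau\overline{[0j]}\,\bar\lt_0 .
\end{equation}
It preserves every $[0j]$, so $M$ is regular along its orbits. Since $M-M^\dagger$ is anti-Hermitian, \eqref{realward} implies that $\tr\A^\dagger\A$ is constant along $\Lambda_\tau z$ for real $\tau$.

On the other hand, $\A(\Lambda_\tau z)$ is a rational function of $\tau$. It has no poles at any complex $\tau$, because the channel invariants do not change and there are no energy poles. It is therefore a polynomial, and a polynomial that is bounded on the real line is constant. So $\A$ is invariant under $\Lambda_\tau$ for generic $z$ and $\lt_0$, and by continuity for all of them. Null rotations generate the Lorentz group. Hence every amplitude with $n\geq4$ is Lorentz invariant at real momenta, and by analytic continuation at complex momenta.

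It remains to treat $n=3$. Let $L_b(z)$ be a three-particle amplitude with leg $I$ real. By Lemma \ref{lem:glue}, $\sum_b|L_b(z)|^2=\rho(z,z^*)$ is a residue of a Lorentz-invariant amplitude. Real Lorentz transformations commute with $z\mapsto z^*$, so this sum is constant along $\Lambda_\tau z$. Each $L_b(\Lambda_\tau z)$ is a polynomial in $\tau$ and is therefore constant. Analytic continuation removes the restriction that leg $I$ be real. Thus all the functions $F$ are constant, and in particular $F^0=\kappa\,\mathbf 1$. This proves Theorems \ref{thm:boost} and \ref{thm:main}. \qed

\medskip
Once Lorentz invariance is established, the known restrictions apply. For example, the universal coupling $\kappa\neq0$ excludes particles with $|h|>2$ \cite{EJN,MR}.

\section{Mind the photon: theories that do break boosts}\label{sec:examples}

We now show that the hypotheses of Theorem \ref{thm:main} are needed. In this section all particles are taken to be incoming.

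Let $e_h$, with $h=-2,\dots,2$, be the orthonormal helicity basis of symmetric traceless $3\times3$ tensors. Writing $\mu=\epsilon\lt$, with $\epsilon$ the antisymmetric symbol, these are the symmetrized products
\begin{equation}\label{eh}
e_h=\binom{4}{2+h}^{1/2}\frac{\lambda^{2-h}\mu^{2+h}}{(2E)^2},
\end{equation}
up to phases. We need one contraction, also used for graviton bispectra in \cite{CPSS}. On the branch where the $\lambda_i$ are parallel, momentum conservation gives $(31)=2E_1[12]/[23]$ and $(32)=2E_2[12]/[31]$. Hence
\begin{equation}\label{trace}
\tr\big(e^{(1)}_{+2}e^{(2)}_{+2}e^{(3)}_{-2}\big)\propto\frac{[12]^2(31)^2(32)^2}{(E_1E_2E_3)^2}\propto\frac{\A_{\rm GR}}{E_3^2},\qquad\A_{\rm GR}=\left(\frac{[12]^3}{[23][31]}\right)^2 .
\end{equation}

\subsubsection*{A spin-2 particle that does not gravitate}

Take the free Fierz--Pauli field and add the vertex $\tr\mathcal E^3$, where $\mathcal E_{ij}=R_{0i0j}$ is the electric part of the linearized curvature. The vertex is gauge invariant, so only helicities $\pm2$ are exchanged and (A1)--(A4) hold. On shell $\mathcal E\propto E^2e_{\pm2}$ is a polynomial in the spinors. There are therefore no energy poles, and $w\geq2$. From \eqref{trace},
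\begin{equation}
\A(1^{+2}2^{+2}3^{-2})\propto E_1^2E_2^2\,\A_{\rm GR}.
\end{equation}
This theory has $w=2$ and breaks boosts, so the threshold $w\leq1$ in Theorem \ref{thm:boost} is optimal. It also shows that the uniqueness of the $(+2,+2,-2)$ amplitude found in \cite{PSS} depends on the ansatz made there.

\subsubsection*{One graviton and one photon}

Let $\chi_{ij}$ be a real, symmetric, traceless field with
\begin{equation}\label{model}
\mathcal L=\tfrac12\tr\partial_\mu\chi\,\partial^\mu\chi+\mathcal L_{\rm int},
\end{equation}
where $\mathcal L_{\rm int}$ is a real, rotation-invariant polynomial in $\chi$ and its derivatives. This describes five luminal states of positive norm, with helicities $0,\pm1,\pm2$. Tree amplitudes are Feynman diagrams with propagators $1/P^2$, contracted with the tensors \eqref{eh}. The $e_h$ form a complete set and have poles only at $E=0$, so (A1)--(A4) hold at every multiplicity.

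Define $(\curl\chi)_{ij}=\epsilon_{kl(i}\partial_k\chi_{j)l}$. On a plane wave this operator is $\frac12\mathbf p\cdot\mathbf S$, where $\mathbf S$ is the spin. It multiplies $e_h$ by $hE/2$. Choose
\begin{equation}
\mathcal L_{\rm int}=g_3\tr(\curl\chi)^3 .
\end{equation}
The helicity-0 state drops out of every amplitude and every residue, so it can be deleted. What remains is an S-matrix for helicities $\pm2$ and $\pm1$ alone, with
\begin{equation}
\A(1^{+2}2^{+2}3^{-2})\propto\frac{E_1E_2}{E_3}\,\A_{\rm GR}.
\end{equation}
This amplitude contains a coupling with $(d,k)=(0,1)$, so the spin-2 particle gravitates. It is not Lorentz invariant. Combining this example with Theorem \ref{thm:main}, and leaving any further particles free, gives:

\begin{corollary}\label{cor:iff}
Consider a spectrum of bosons with $|h|\leq2$, including a spin-2 particle, and any number of spin-$1/2$ fermions. The following are equivalent.
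\begin{enumerate}
\item[(i)] In every S-matrix with this spectrum, every connected sector that contains a gravitating particle is Lorentz invariant.
\item[(ii)] The spectrum contains no helicity-1 particle.
\end{enumerate}
\end{corollary}

\subsubsection*{The Einstein vertex with broken boosts}

In the last example the soft singularity is weaker than in general relativity. If we keep all five helicities, we can reproduce the Einstein vertex exactly. In \eqref{model}, take
\begin{equation}
\mathcal L_{\rm int}=g_3\tr\!\big[\chi^2\curl^2\chi+2\chi(\curl\chi)^2\big]+g_4\,(\tr\chi^2)^2 .
\end{equation}
The cubic vertex is proportional to $(\sum_ih_iE_i/2)^2\tr(e^{(1)}e^{(2)}e^{(3)})$. The first factor vanishes for three equal helicities. For $(+2,+2,-2)$ it equals $4E_3^2$, which cancels the pole in \eqref{trace}. The three-graviton amplitudes are thus those of general relativity.

The quartic vertex contributes to $\A(1^{+2}2^{+2}3^{+2}4^{+2})$ a term proportional to
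\begin{equation}
g_4\,\frac{[12]^4[34]^4+[13]^4[24]^4+[14]^4[23]^4}{(E_1E_2E_3E_4)^2},
\end{equation}
which is not Lorentz invariant. The exchange diagrams do not depend on $g_4$. So the four-graviton amplitude breaks boosts for all values of $g_4$, with at most one exception.

\subsubsection*{Saturating the sign rule}

The same construction works for a field in the spin-$m$ representation of the rotation group, with $m$ an integer. It has exactly $2m+1$ helicities, and its quartic contact amplitudes have energy poles of order $m$. At $E=0$ the spinors $\mu$ and $\lambda$ are parallel, and on the slice \eqref{slice} one finds $X_h\propto\binom{2m}{m+h}$. The sum rules \eqref{moments} become the familiar vanishing of alternating binomial moments. The bound in Theorem \ref{thm:sign} is therefore attained for every $m$.

\section{Discussion and conclusion}

We have proved that a gravitating massless spin-2 particle makes all tree amplitudes in its sector Lorentz invariant, unless there are poles at vanishing energy. We have also shown that such poles require partner particles with helicities of alternating parity. This establishes the conjecture of \cite{PSS} and identifies what the ansatz of that work was excluding. Round brackets alone cannot hide boost breaking from a gravitating particle, whereas energy poles can. For bosons, these poles need a massless particle of odd helicity.

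Our results have several limitations.
\begin{itemize}
\item They concern tree amplitudes of massless, luminal particles in flat space. The sensitivity to infrared modifications stressed in \cite{PSS} applies here too.
\item Rationality is essential. Multiplying each leg by $\exp(i\eta_icE_i^3)$, with $c$ real, preserves (A1), (A3) and (A4) but changes the action of boosts. For an infinite series in derivatives, one can at best expect Lorentz invariance up to such redefinitions of the states.
\item We have not classified the theories that do have energy poles. In particular, we do not know whether the Einstein vertex itself can coexist with broken boosts when the only other particle is a photon.
\end{itemize}

\appendix

\section{Collision invariants}

The following fact is classical in kinetic theory \cite{CK}. We include a proof of the local version, for unequal functions, that was used in Lemma \ref{lem:normal}.

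\begin{lemma}\label{lem:collision}
Let smooth functions $\mu_1,\dots,\mu_4$ of a real null momentum satisfy \eqref{collision} on an open set of $2\to2$ kinematics. Then $\mu_1(p)=\xi\cdot p+\mu_0$ on some open set.
\end{lemma}

\begin{proof}
We may shrink the set so that $P=p_1+p_2$ is timelike. As coordinates we use $P$ and the directions of $p_1$ and $p_3$ in the rest frame of $P$. The left side of \eqref{collision} does not depend on the second direction, and the right side does not depend on the first. Hence, locally, $\mu_1(p_1)+\mu_2(p_2)=\Phi(P)$ for a smooth function $\Phi$.

Differentiate once along the light cone at $p_1$ and once along the light cone at $p_2$. The Hessian $B$ of $\Phi$ at $P$ then satisfies $B(v_1,v_2)=0$ whenever $v_1\cdot p_1=v_2\cdot p_2=0$. Work in the rest frame of $P$, and let $e$ be a spatial vector orthogonal to the collision axis. Then
\begin{equation}
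B(e,e)=0,\qquad B(p_1,e)=0,\qquad B(p_1,p_2)=0 .
\end{equation}
As the axis varies over an open set at fixed $P$, the vectors $e$ fill an open subset of $\mathbb R^3$. The first equation then removes the spatial block of $B$, the second removes the mixed block, and the third removes the time-time entry. So $\Phi$ is affine, and fixing $p_2$ shows that $\mu_1$ is affine.
\end{proof}

\end{document}
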